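\documentclass[a4paper,12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LM}{\mathcal{L}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\DeclareMathOperator*{\argmin}{arg\,min}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}

\title{A short proof of well-posedness and Godunov convergence\\
for nonlinear conservation laws with hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of a theorem of Goatin and Moreti on the equation
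\[
\partial_t u+\partial_t w+\partial_x f(u)=0,
\]
where $w$ is the output of the Play operator with input $u$: for $\BV$ data, their Godunov scheme converges to an entropy weak solution. Two observations replace the case analysis of the original proof. First, the Riemann solver is given by one minimization formula, which directly yields the $\BV$ bounds and the discrete entropy inequality. Second, the weak hysteresis relationship follows from the entropy inequalities, so it need not be checked on the scheme. We also include the proof of $L^1$ stability for bounded solutions. The argument applies to every locally Lipschitz flux, convex or not.
\end{abstract}

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{eq:cauchy}
\begin{cases}
\partial_t u+\partial_t w+\partial_x f(u)=0 & \text{in } \R\times[0,T[,\\
w=\F(u,w_0) & \text{in } \R\times[0,T[,\\
u(\cdot,0)=u_0,\quad w(\cdot,0)=w_0 & \text{in } \R,
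\end{cases}
\end{equation}
where $T>0$, the flux $f:\R\to\R$ is locally Lipschitz, and $\F$ is the Play operator of amplitude $a>0$, acting in time at each fixed $x$.

The Play operator keeps the pair $(u,w)$ in the strip
\[
\LM:=\{(u,w)\in\R^2:\ |u-w|\le a\}
\]
and moves $w$ only when this constraint forces it to; see \cite{KP,Vbook}. If the input is monotone, possibly with jumps, and the initial output is $\gamma$, then the output at time $t$ is $P_\gamma(u(t))$, where
\begin{equation}\label{eq:P}
P_\gamma(u):=\min\{u+a,\max\{u-a,\gamma\}\}
\end{equation}
is the point of $[u-a,u+a]$ nearest to $\gamma$. Initial data are always assumed to take values in $\LM$.

For $(k,\hat k)\in\LM$ we write, omitting the dependence on these constants,
\[
\eta(u,w):=|u-k|+|w-\hat k|,\qquad q(u):=\sgn(u-k)\,(f(u)-f(k)).
\]
The notion of solution is that of \cite[Definition 1.2]{GM}.

\begin{defi}\label{def:sol}
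A pair $u,w\in C^0([0,T[;\Lloc(\R))$ is an entropy weak solution of \eqref{eq:cauchy} if:
\begin{enumerate}[i)]
\item for all $(k,\hat k)\in\LM$ and all nonnegative $\phi\in C^1_c(\R\times[0,T[)$,
\begin{equation}\label{eq:entropy}
\int_0^T\!\!\int_\R\big[\eta(u,w)\,\partial_t\phi+q(u)\,\partial_x\phi\big]\,dx\,dt
+\int_\R\eta(u_0,w_0)\,\phi(x,0)\,dx\ge0;
\end{equation}
\item $(u,w)\in\LM$ almost everywhere;
\item $\partial_t w$ is a measure and, for almost every $t\in\,]0,T[$, the functions $u(\cdot,t)$ and $w(\cdot,t)$ belong to $L^2(\R)$ and satisfy the weak hysteresis relationship
\begin{equation}\label{eq:hyst}
\frac12\int_\R(u^2+w^2)(x,t)\,dx+a\,|\partial_t w|(\R\times\,]0,t[)
\le\frac12\int_\R(u_0^2+w_0^2)\,dx.
\end{equation}
\end{enumerate}
\end{defi}

\begin{rmk}\label{rmk:init}
Condition i) implies $(u,w)(\cdot,0)=(u_0,w_0)$. Indeed, test functions concentrating at $t=0$ give $\eta(u(x,0),w(x,0))\le\eta(u_0(x),w_0(x))$ for almost every $x$. Outside a single null set this holds for a countable dense set of pairs $(k,\hat k)\in\LM$, hence for all of them, and we may take $(k,\hat k)=(u_0(x),w_0(x))$.
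\end{rmk}

Conditions of the types \eqref{eq:entropy} and \eqref{eq:hyst} were introduced by Visintin \cite{V} for the delayed Relay; see also \cite{Kop} on entropy conditions with hysteresis. Peszynska and Showalter \cite{PS1,PS2} studied related transport problems by semigroup methods and by an upwind scheme. Bagagiolo and Moreti used wave-front tracking for $f(u)=u$, with the Play operator in \cite{BM1} and the Preisach operator in \cite{BM2}.

The closest work is that of Goatin and Moreti \cite{GM}. For strictly convex $f\in C^2$ they solved the Riemann problem, built a Godunov scheme on its solution, and proved that the scheme converges to an entropy weak solution when $u_0,w_0\in\BV(\R)\cap L^1(\R)$ \cite[Theorem 3.12]{GM}. Their proof has two long parts. One establishes monotonicity and Lipschitz bounds for four numerical fluxes, case by case. The other proves a discrete form of \eqref{eq:hyst} by computing the energy balance of each wave pattern.

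We prove the same theorem, for the same scheme and under the same CFL condition, without either computation. On each side of the initial jump, the Riemann problem reduces to a scalar conservation law for $u+w$. The scalar entropy inequality then gives the one with hysteresis through a triangle inequality (Lemma~\ref{lem:entropy}). As for \eqref{eq:hyst}, it follows by integrating \eqref{eq:entropy} over the two boundary lines of $\LM$ (Proposition~\ref{prop:hyst}). Convexity of $f$ is used only to recognize our Riemann solver as that of \cite{GM}.

The remaining tools are classical: Osher's formula for scalar Riemann problems \cite{O}, Harten's incremental form \cite{H}, the averaging argument for Godunov-type schemes \cite{HLL}, the Lax--Wendroff passage to the limit \cite{LW}, and Kru\v zkov's doubling of variables \cite{K}. We prove what we need of each. Proposition~\ref{prop:hyst} has a counterpart in perfect plasticity, where the flow rule is encoded by quadratic entropy inequalities for all constants in a convex set \cite{DLS,BaMi}.

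Section~\ref{sec:RP} treats the Riemann problem. Section~\ref{sec:ex} defines the scheme and proves the convergence theorem, Theorem~\ref{teo:ex}. Section~\ref{sec:stab} proves stability, and hence uniqueness, for bounded solutions.

\section{The Riemann problem}\label{sec:RP}

\subsection{A minimization formula}

Set $b_\gamma(u):=u+P_\gamma(u)$. We use two properties of \eqref{eq:P}. Since $P_\gamma$ is nondecreasing,
\begin{equation}\label{eq:P1}
|b_\gamma(u)-b_\gamma(k)|=|u-k|+|P_\gamma(u)-P_\gamma(k)|.
\end{equation}
Since $P_\gamma(k)$ is the projection of $\gamma$ on $[k-a,k+a]$,
\begin{equation}\label{eq:P2}
(k,\hat k)\in\LM\quad\Longrightarrow\quad P_\gamma(k)\text{ lies between }\gamma\text{ and }\hat k.
\end{equation}
Throughout, ``between'' includes the endpoints.

Fix left and right states $(u_l,w_l),(u_r,w_r)\in\LM$. Let $I$ be the closed interval with endpoints $u_l,u_r$, and let $L>0$ be a Lipschitz constant of $f$ on $I$. Put $\sigma=1$ if $u_l\le u_r$ and $\sigma=-1$ otherwise. Put $\gamma(\xi)=w_l$ for $\xi<0$ and $\gamma(\xi)=w_r$ for $\xi\ge0$.

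If $u$ is monotone in time, then $w=P_{w_l}(u)$ for $x<0$ and $w=P_{w_r}(u)$ for $x>0$. On each side the equation thus reads $\partial_t b_\gamma(u)+\partial_x f(u)=0$. Osher's formula for this scalar law suggests defining the Riemann solver $(u,w)(x,t)=(U,W)(x/t)$ by
\begin{equation}\label{eq:solver}
U(\xi)\in\argmin_{u\in I}\ \sigma\big[f(u)-\xi\,b_{\gamma(\xi)}(u)\big],
\qquad W(\xi):=P_{\gamma(\xi)}(U(\xi)).
\end{equation}
The function $b_\gamma$ has slope at least $1$, so we can and do choose $U(\xi)=u_l$ for $\xi\le-L$ and $U(\xi)=u_r$ for $\xi\ge L$. There $W$ equals $w_l$ and $w_r$, respectively.

At $\xi=0$ the function being minimized does not depend on $\gamma$. Hence $u_*:=U(0)$ is a minimizer for both $\gamma=w_l$ and $\gamma=w_r$, and $f(u_*)$ is the usual Godunov flux. If $\xi_1<\xi_2$ lie in the same closed half-line, adding the two minimality inequalities gives
\[
\sigma\,(\xi_2-\xi_1)\big[b_\gamma(U(\xi_2))-b_\gamma(U(\xi_1))\big]\ge0.
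\]
So $\sigma U$ is nondecreasing for every choice of minimizers. In particular, the minimizer is unique except for countably many $\xi$.

\begin{lem}\label{lem:range}
For every $\xi$, the pair $(U,W)(\xi)$ belongs to $\LM$, the value $U(\xi)$ lies between $u_l$ and $u_r$, and $W(\xi)$ lies between $w_l$ and $w_r$.
\end{lem}

\begin{proof}
Only the last claim needs proof. Write $U(\xi)=(1-\theta)u_l+\theta u_r$ with $\theta\in[0,1]$, and set $\bar w=(1-\theta)w_l+\theta w_r$. Then $(U(\xi),\bar w)\in\LM$ because $\LM$ is convex. By \eqref{eq:P2}, $W(\xi)$ lies between $\gamma(\xi)$ and $\bar w$.
\end{proof}

\begin{lem}\label{lem:entropy}
For every $(k,\hat k)\in\LM$,
\begin{align}
\int_{-L}^0\big[\eta(U,W)-\eta(u_l,w_l)\big]\,d\xi&\le q(u_l)-q(u_*),\label{eq:left}\\
\int_0^L\big[\eta(U,W)-\eta(u_r,w_r)\big]\,d\xi&\le q(u_*)-q(u_r).\label{eq:right}
\end{align}
\end{lem}

\begin{proof}
We prove \eqref{eq:right}, with $\gamma=w_r$ and $b=b_\gamma$. The same argument on $[-L,0]$ with $\gamma=w_l$ gives \eqref{eq:left}.

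By \eqref{eq:P1} and the triangle inequality,
\[
\eta(u,P_\gamma(u))\le|b(u)-b(k)|+|P_\gamma(k)-\hat k|\qquad\text{for all }u.
\]
For $u=u_r$ we have $P_\gamma(u_r)=\gamma$, and equality holds by \eqref{eq:P2}. Subtracting,
\begin{equation}\label{eq:triangle}
\eta(U,W)-\eta(u_r,w_r)\le|b(U)-b(k)|-|b(u_r)-b(k)|.
\end{equation}

It remains to check the scalar entropy inequality. On $[0,L]$ define
\[
D(\xi):=f(U(\xi))-f(k)-\xi\,[b(U(\xi))-b(k)],\qquad s(\xi):=\sgn(U(\xi)-k).
\]
By \eqref{eq:solver}, $\sigma D$ is a minimum of affine functions of $\xi$ with bounded slopes. Hence $D$ is Lipschitz and $D'=-[b(U)-b(k)]$ almost everywhere. If $k\notin I$, then $s$ is constant. If $k\in I$, then $\sigma D\le0$ by minimality, while $\sigma s$ is nondecreasing. In both cases the Stieltjes integral $\int_0^L D\,ds$ is nonpositive. Since $sD=q(U)-\xi\,|b(U)-b(k)|$, integration by parts gives
\begin{align*}
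\int_0^L|b(U)-b(k)|\,d\xi=-\int_0^L s\,dD&\le(sD)(0)-(sD)(L)\\
&=q(u_*)-q(u_r)+L\,|b(u_r)-b(k)|.
\end{align*}
Together with \eqref{eq:triangle}, this is \eqref{eq:right}.
\end{proof}

\subsection{Convex flux: rarefaction and shock waves}

This subsection only identifies \eqref{eq:solver} with the solution constructed in \cite[Section 2]{GM}; no estimate depends on it. Let $f\in C^2$ be strictly convex, and set
\[
b=b_{w_r},\qquad p=w_r+a,\qquad \mu(\alpha,\beta)=\frac{f(\alpha)-f(\beta)}{b(\alpha)-b(\beta)}.
\]
In the region $x>0$, the solution of \cite{GM} has $w=P_{w_r}(u)$, with $u$ as follows.
\begin{enumerate}[a)]
\item If $u_l\le u_r$, it is the rarefaction from $u_*$ to $u_r$ for a flux $\tilde f$ with $\tilde f'=f'/b'$. Here $u_*$ is the minimum point of $f$ on $I$.
\item If $u_l>u_r$ and $f(u_l)\le f(u_r)$, it is the constant $u_r$.
\item If $u_l>u_r$ and $f(u_l)>f(u_r)$, it consists of shocks. When $u_r<p<u_l$ and $\mu(u_l,p)<\mu(p,u_r)$, the states $u_l,p,u_r$ are separated by two shocks with these speeds. Otherwise there is one shock, of speed $\mu(u_l,u_r)$; this includes the ``fast shocks'' of \cite{GM}.
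\end{enumerate}
The region $x<0$ is obtained by the reflection $(x,u,w,f(\cdot))\mapsto(-x,-u,-w,f(-\,\cdot))$.

\begin{prop}\label{prop:same}
For strictly convex $f\in C^2$, formula \eqref{eq:solver} gives this solution almost everywhere.
\end{prop}

\begin{proof}
The formula is invariant under the reflection, so let $\xi>0$. Note that $b'=1$ on $]w_r-a,p[$ and $b'=2$ outside its closure, and that $u_r\in[w_r-a,p]$.

In case a), $U(\xi)\ge u_*$ by monotonicity. On $]u_*,u_r[$ we have $f'>0$ and $b'$ is nonincreasing, so $\tilde f$ is strictly convex there. Since $(f-\xi b)'=b'\,(\tilde f'-\xi)$, the point $U(\xi)$ minimizes $\tilde f(u)-\xi u$ on $[u_*,u_r]$. This is the rarefaction for $\tilde f$.

In the other cases $U(\xi)$ maximizes $f-\xi b$ on $[u_r,u_l]$. In case b), $f\le f(u_r)$ on this interval, so $U(\xi)=u_r$. In case c), $f-\xi b$ is strictly convex on the part of $I$ on either side of $p$, so the only candidates are $u_l$, $u_r$ and, if it is interior, $p$. For $\alpha>\beta$, the value at $\alpha$ exceeds the value at $\beta$ exactly when $\xi<\mu(\alpha,\beta)$. Thus an interior $p$ beats both endpoints exactly when $\mu(u_l,p)<\xi<\mu(p,u_r)$, which gives the two shocks. If this never happens, the maximum passes from $u_l$ to $u_r$ at $\xi=\mu(u_l,u_r)$.
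\end{proof}

\section{Existence of solutions}\label{sec:ex}

\subsection{The Godunov scheme}

Let $u_0,w_0\in\BV(\R)$, and let $L>0$ be a Lipschitz constant of $f$ on $[\inf u_0,\sup u_0]$. In the setting of \cite{GM}, $L$ is the maximum of $|f'|$ on this interval. (If that maximum is zero, $u_0$ is constant and the scheme is stationary.) Take cells $K_i=[x_{i-1/2},x_{i+1/2}[$ of length $\Delta x$ and times $t^n=n\Delta t$, subject to the CFL condition
\begin{equation}\label{eq:CFL}
\lambda L\le\tfrac12,\qquad\lambda:=\Delta t/\Delta x.
\end{equation}

Let $(u_i^0,w_i^0)$ be the average of $(u_0,w_0)$ on $K_i$. Given the values at time $t^n$, let $(U^n_{i+1/2},W^n_{i+1/2})$ be the solver \eqref{eq:solver} with left state $(u_i^n,w_i^n)$ and right state $(u_{i+1}^n,w_{i+1}^n)$. By \eqref{eq:CFL}, neighbouring Riemann solutions do not interact before $t^{n+1}$. Godunov's scheme takes their cell averages at that time:
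\begin{equation}\label{eq:scheme}
z_i^{n+1}=(1-2\lambda L)\,z_i^n+\lambda\int_0^L Z^n_{i-1/2}\,d\xi+\lambda\int_{-L}^0 Z^n_{i+1/2}\,d\xi,
\end{equation}
where $(z,Z)$ stands for $(u,U)$ or $(w,W)$. We set $z^\Delta:=z_i^n$ on $K_i\times[t^n,t^{n+1}[$.

The right-hand side of \eqref{eq:scheme} is a convex combination. By Lemma~\ref{lem:range} and induction, the scheme is well defined and
\begin{equation}\label{eq:bounds}
(u_i^n,w_i^n)\in\LM,\qquad\inf z_0\le z_i^n\le\sup z_0\quad(z=u,w).
\end{equation}

By Proposition~\ref{prop:same}, for strictly convex $f\in C^2$ this is the scheme of \cite[Section 3.1]{GM}, where the same averages are written in flux form. For instance, the numerical flux $h_1^+(u_l,u_r,w_r)$ of that paper is $f(u_r)+\int_0^L(U-u_r)\,d\xi$. We will not need the explicit fluxes.

\subsection{Compactness estimates}

\begin{lem}\label{lem:BV}
For $z=u,w$ and all $s,t\ge0$,
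\[
\TV(z^\Delta(\cdot,t))\le\TV(z_0),\qquad
\|z^\Delta(\cdot,t)-z^\Delta(\cdot,s)\|_{L^1(\R)}\le2L\TV(z_0)\,(|t-s|+\Delta t).
\]
\end{lem}

\begin{proof}
Fix $n$ and set $\delta_i=z_{i+1}^n-z_i^n$. By Lemma~\ref{lem:range}, $Z^n_{i+1/2}$ lies between $z_i^n$ and $z_{i+1}^n$. So \eqref{eq:scheme} can be written as
\begin{equation}\label{eq:incr}
z_i^{n+1}=z_i^n-A_{i-1}\delta_{i-1}+B_i\delta_i,\qquad A_i,B_i\in[0,\lambda L]\subset[0,\tfrac12].
\end{equation}
Therefore
\[
z_{i+1}^{n+1}-z_i^{n+1}=(1-A_i-B_i)\,\delta_i+A_{i-1}\delta_{i-1}+B_{i+1}\delta_{i+1},
\]
with nonnegative coefficients. Taking absolute values and summing over $i$ shows that the total variation does not increase. The initial averaging does not increase it either. Finally, \eqref{eq:incr} gives $\Delta x\sum_i|z_i^{n+1}-z_i^n|\le2L\Delta t\TV(z_0)$, and the second estimate follows by summing over $n$.
\end{proof}

\subsection{Discrete entropy condition}

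Set $u^n_{i+1/2}:=U^n_{i+1/2}(0)$, which lies between $u_i^n$ and $u_{i+1}^n$.

\begin{prop}\label{prop:discrete}
For all $i\in\Z$, $n\ge0$ and $(k,\hat k)\in\LM$,
\begin{equation}\label{eq:discrete}
\eta(u_i^{n+1},w_i^{n+1})-\eta(u_i^n,w_i^n)+\lambda\big[q(u^n_{i+1/2})-q(u^n_{i-1/2})\big]\le0.
\end{equation}
\end{prop}

\begin{proof}
Write $\eta_i^n=\eta(u_i^n,w_i^n)$. Jensen's inequality in \eqref{eq:scheme}, followed by Lemma~\ref{lem:entropy}, gives
\begin{align*}
\eta_i^{n+1}-\eta_i^n
&\le\lambda\int_0^L\big[\eta(U^n_{i-1/2},W^n_{i-1/2})-\eta_i^n\big]d\xi
+\lambda\int_{-L}^0\big[\eta(U^n_{i+1/2},W^n_{i+1/2})-\eta_i^n\big]d\xi\\
&\le\lambda\big[q(u^n_{i-1/2})-q(u_i^n)\big]+\lambda\big[q(u_i^n)-q(u^n_{i+1/2})\big].\qedhere
\end{align*}
\end{proof}

Taking $k=\hat k$ above, and then below, all values of the scheme shows that $u+w$ is updated conservatively with the Godunov flux $f(u^n_{i+1/2})$, as in \cite{GM}.

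\subsection{Weak hysteresis relationship}

This subsection does not involve the scheme. Let $\Omega=\R\times\,]0,T[$. We first record a standard cut-off argument, which is used again in Section~\ref{sec:stab}.

\begin{lem}\label{lem:cutoff}
Let $e\in C^0([0,T[;\Lloc(\R))$ be nonnegative, let $g$ be measurable with $|g|\le\Lambda e$ for a constant $\Lambda\ge0$, and let $\nu$ be a nonnegative Radon measure on $\Omega$. If $\partial_t e+\partial_x g+\nu\le0$ in $\mathcal D'(\Omega)$, then for every $t\in\,]0,T[$
\[
\int_\R e(x,t)\,dx+\nu(\R\times\,]0,t[)\le\int_\R e(x,0)\,dx.
\]
\end{lem}

\begin{proof}
Let $\chi$ be smooth and nonincreasing, equal to $1$ on $]-\infty,0]$ and to $0$ on $[1,+\infty[$. For $R>\Lambda T$, the function $\psi(x,s)=\chi(|x|+\Lambda s-R)$ is smooth on $\Omega$ and satisfies $e\,\partial_s\psi+g\,\partial_x\psi\le0$. Test with $\theta(s)\psi(x,s)$, where $\theta$ runs through smooth cut-offs increasing to the indicator of $]0,t[$. This gives
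\[
\int_\R(e\psi)(x,t)\,dx+\int_{\R\times]0,t[}\psi\,d\nu\le\int_\R(e\psi)(x,0)\,dx.
\]
Now let $R\to+\infty$ and use monotone convergence.
\end{proof}

\begin{prop}\label{prop:hyst}
Let $u_0,w_0\in L^2(\R)$, and let $u,w\in C^0([0,T[;\Lloc(\R))$ be bounded and satisfy condition i) of Definition~\ref{def:sol}. Then condition iii) holds, with \eqref{eq:hyst} valid for every $t\in\,]0,T[$.
\end{prop}

\begin{proof}
Set $M=\|u\|_\infty+\|w\|_\infty+a$ and $G(y)=\int_0^y(f(y)-f(k))\,dk$. For $|y|\le M$,
\[
\frac12\int_{-M}^M|y-k|\,dk=\frac{y^2+M^2}{2},\qquad
\frac12\int_{-M}^M\sgn(y-k)(f(y)-f(k))\,dk=G(y)+C,
\]
where $C$ does not depend on $y$. Let $c=\pm a$. Take $\hat k=k+c$ in \eqref{eq:entropy} and integrate over $k\in[-M,M]$. We obtain
\[
\partial_t\,\frac{u^2+(w-c)^2}{2}+\partial_xG(u)\le0\qquad\text{in }\mathcal D'(\Omega).
\]
With $e=\frac12(u^2+w^2)$ and $m=-\partial_te-\partial_xG(u)$, these two inequalities say that
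\[
m+a\,\partial_tw\ge0\qquad\text{and}\qquad m-a\,\partial_tw\ge0.
\]
Nonnegative distributions are Radon measures. Hence $m$ and $\partial_tw$ are Radon measures, and $a|\partial_tw|\le m$. In other words,
\[
\partial_te+\partial_xG(u)+a\,|\partial_tw|\le0.
\]
If $\Lambda$ is a Lipschitz constant of $f$ on $[-M,M]$, then $|G(u)|\le\Lambda u^2/2\le\Lambda e$. Lemma~\ref{lem:cutoff} and Remark~\ref{rmk:init} now give \eqref{eq:hyst}. In particular, $u(\cdot,t),w(\cdot,t)\in L^2(\R)$ and the measure $\partial_tw$ is finite.
\end{proof}

\subsection{Convergence of the scheme: the existence theorem}

\begin{teo}\label{teo:ex}
Let $f$ be locally Lipschitz, and let $u_0,w_0\in\BV(\R)\cap L^1(\R)$ satisfy $|u_0-w_0|\le a$. Let $\Delta x,\Delta t\to0$ along any sequence satisfying \eqref{eq:CFL}. Then the whole sequence $(u^\Delta,w^\Delta)$ converges in $\Lloc(\R)$, uniformly for $t\in[0,T[$, to a bounded entropy weak solution of \eqref{eq:cauchy}.

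For data that are only in $\BV(\R)$, the same convergence holds and the limit satisfies conditions i) and ii) of Definition~\ref{def:sol}.
\end{teo}

\begin{proof}
By \eqref{eq:bounds}, the $\BV$ bound of Lemma~\ref{lem:BV} and Helly's theorem, every subsequence has a further subsequence that converges in $\Lloc(\R)$ at all rational times. The time estimate of the same lemma makes the convergence uniform on $[0,T]$ and the limit $(u,w)$ continuous in time with values in $\Lloc(\R)$. By \eqref{eq:bounds}, the limit is bounded and satisfies ii).

To prove i), set $\eta^\Delta=\eta(u^\Delta,w^\Delta)$ and $\bar u^\Delta=u^n_{i+1/2}$ on $K_i\times[t^n,t^{n+1}[$. We have
\[
\|\bar u^\Delta(\cdot,t)-u^\Delta(\cdot,t)\|_{L^1(\R)}\le\Delta x\TV(u_0),
\]
so $\bar u^\Delta$ also converges to $u$. Let $\phi\in C^1_c(\R\times[0,T[)$ be nonnegative, extended by zero for $t\ge T$. Multiply \eqref{eq:discrete} by $\phi/\Delta t$, integrate over $K_i\times[t^n,t^{n+1}[$ and sum over $i$ and $n$. Shifting the differences onto $\phi$ yields
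\begin{align*}
&\int_{\Delta t}^{\infty}\!\int_\R\eta^\Delta\,\frac{\phi(x,t)-\phi(x,t-\Delta t)}{\Delta t}\,dx\,dt
+\int_0^\infty\!\!\int_\R q(\bar u^\Delta)\,\frac{\phi(x+\Delta x,t)-\phi(x,t)}{\Delta x}\,dx\,dt\\
&\qquad+\frac1{\Delta t}\int_0^{\Delta t}\!\!\int_\R\eta^\Delta(x,0)\,\phi(x,t)\,dx\,dt\ge0.
\end{align*}
The functions $\eta$ and $q$ are locally Lipschitz, the difference quotients of $\phi$ converge uniformly, and the initial cell averages converge to $(u_0,w_0)$ in $\Lloc(\R)$. Passing to the limit gives \eqref{eq:entropy}.

By Theorem~\ref{teo:stab} below, at most one bounded pair satisfies i) and ii) with the given data. Hence the whole sequence converges. Finally, $\BV(\R)\cap L^1(\R)\subset L^2(\R)$, so for integrable data iii) follows from Proposition~\ref{prop:hyst}.
\end{proof}

For strictly convex $f\in C^2$, Theorem~\ref{teo:ex} and Proposition~\ref{prop:same} give \cite[Theorem 3.12]{GM}.

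\section{Stability}\label{sec:stab}

The following estimate is stated in \cite[Theorem 4.3]{GM}, with a reference to Kru\v zkov's method and to \cite{V} for the proof. We include the argument. As in Kru\v zkov's theory, we work with bounded solutions, a class that contains the limits of the scheme; we make no claim about unbounded ones.

\begin{teo}\label{teo:stab}
For $j=1,2$, let $u_j,w_j\in C^0([0,T[;\Lloc(\R))$ be bounded and satisfy conditions i) and ii) of Definition~\ref{def:sol} with data $(u_0^j,w_0^j)$. Then, for every $t\in[0,T[$,
\[
\int_\R\big(|u_1-u_2|+|w_1-w_2|\big)(x,t)\,dx\le\int_\R\big(|u_0^1-u_0^2|+|w_0^1-w_0^2|\big)\,dx.
\]
\end{teo}

\begin{proof}
Define
\begin{align*}
E(x,t,y,s)&=|u_1(x,t)-u_2(y,s)|+|w_1(x,t)-w_2(y,s)|,\\
Q(x,t,y,s)&=\sgn\big(u_1(x,t)-u_2(y,s)\big)\big(f(u_1(x,t))-f(u_2(y,s))\big).
\end{align*}
Let $\phi\in C_c^\infty(\Omega)$ be nonnegative and let $\rho_\varepsilon$ be a standard mollifier on $\R^2$. For small $\varepsilon$ we use the test function $\phi(x,t)\rho_\varepsilon(x-y,t-s)$.

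By ii), for almost every $(y,s)$ we may take $(k,\hat k)=(u_2,w_2)(y,s)$ in the inequality \eqref{eq:entropy} for $(u_1,w_1)$. Likewise, we may take $(k,\hat k)=(u_1,w_1)(x,t)$ in the inequality for $(u_2,w_2)$, written in the variables $(y,s)$. Integrate each inequality in the remaining variables and add. The derivatives of $\rho_\varepsilon$ cancel, leaving
\[
\int_\Omega\int_\Omega\big[E\,\partial_t\phi(x,t)+Q\,\partial_x\phi(x,t)\big]\,\rho_\varepsilon(x-y,t-s)\,dy\,ds\,dx\,dt\ge0.
\]
Both $E$ and $Q$ are Lipschitz functions of the bounded states, and translations are continuous in $\Lloc$. Letting $\varepsilon\to0$ therefore gives $\partial_te+\partial_xg\le0$ in $\mathcal D'(\Omega)$, where $e(x,t)=E(x,t,x,t)$ and $g(x,t)=Q(x,t,x,t)$. Moreover $|g|\le\Lambda e$, with $\Lambda$ a Lipschitz constant of $f$ on an interval containing the values of $u_1$ and $u_2$. Lemma~\ref{lem:cutoff} with $\nu=0$ and Remark~\ref{rmk:init} conclude the proof.
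\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{BaMi} J.-F. Babadjian and C. Mifsud. Hyperbolic structure for a simplified model of dynamical perfect plasticity. \emph{Arch. Ration. Mech. Anal.}, 223:761--815, 2017.

\bibitem{BM1} F. Bagagiolo and S. Moreti. Wave-front tracking for a quasi-linear scalar conservation law with hysteresis. \emph{J. Math. Anal. Appl.}, published online 2024. arXiv:2404.11405.

\bibitem{BM2} F. Bagagiolo and S. Moreti. Wave-front tracking for a quasi-linear scalar conservation law with hysteresis II: the case of Preisach. arXiv:2506.10087, 2025.

\bibitem{DLS} B. Despr\'es, F. Lagouti\`ere, and N. Seguin. Weak solutions to Friedrichs systems with convex constraints. \emph{Nonlinearity}, 24:3055--3081, 2011.

\bibitem{GM} P. Goatin and S. Moreti. Well-posedness and numerical approximation of nonlinear conservation laws with hysteresis. arXiv:2601.17403, 2026. Journal version: Well-posedness and Godunov approximation for nonlinear conservation laws with hysteresis, \emph{NoDEA Nonlinear Differential Equations Appl.}, 33(6):131, 2026. Our numbering and comparisons refer to the arXiv version.

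\bibitem{H} A. Harten. High resolution schemes for hyperbolic conservation laws. \emph{J. Comput. Phys.}, 49:357--393, 1983.

\bibitem{HLL} A. Harten, P. D. Lax, and B. van Leer. On upstream differencing and Godunov-type schemes for hyperbolic conservation laws. \emph{SIAM Rev.}, 25:35--61, 1983.

\bibitem{Kop} J. Kopfov\'a. Entropy condition for a quasilinear hyperbolic equation with hysteresis. \emph{Differential Integral Equations}, 18:451--467, 2005.

\bibitem{KP} M. A. Krasnosel'ski\u{\i} and A. V. Pokrovski\u{\i}. \emph{Systems with Hysteresis}. Springer, 1989.

\bibitem{K} S. N. Kru\v zkov. First order quasilinear equations in several independent variables. \emph{Math. USSR Sb.}, 10:217--243, 1970.

\bibitem{LW} P. D. Lax and B. Wendroff. Systems of conservation laws. \emph{Comm. Pure Appl. Math.}, 13:217--237, 1960.

\bibitem{O} S. Osher. The Riemann problem for nonconvex scalar conservation laws and Hamilton--Jacobi equations. \emph{Proc. Amer. Math. Soc.}, 89:641--646, 1983.

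\bibitem{PS1} M. Peszynska and R. E. Showalter. A transport model with adsorption hysteresis. \emph{Differential Integral Equations}, 11:327--340, 1998.

\bibitem{PS2} M. Peszynska and R. E. Showalter. Approximation of scalar conservation law with hysteresis. \emph{SIAM J. Numer. Anal.}, 58:962--987, 2020.

\bibitem{Vbook} A. Visintin. \emph{Differential Models of Hysteresis}. Applied Mathematical Sciences 111, Springer, 1994.

\bibitem{V} A. Visintin. Quasilinear first-order PDEs with hysteresis. \emph{J. Math. Anal. Appl.}, 312:401--419, 2005.

\end{thebibliography}
}

\end{document}
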